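\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\AVR}{\mathrm{AVR}(g)}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hff}{\mathcal{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1 , #2\rangle}

\title[Bonnesen-type inequalities and hidden area]{Bonnesen-type inequalities for hypersurfaces and the area hidden by the outward minimizing hull}
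\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two sharp Bonnesen-type inequalities that bound the area of a hypersurface by its first variation, with a constant determined by a domain containing it. The first holds for arbitrary hypersurfaces in manifolds with nonnegative sectional curvature and Euclidean volume growth. The second holds for free boundary minimal hypersurfaces in manifolds with nonnegative Ricci curvature and convex boundary. With them we restore, in the sharp Minkowski inequality, area that the inverse mean curvature flow and nonlinear potential theory discard. In dimensions $3\le n\le5$ we recover the whole area of cavities and of minimal walls. In every dimension we recover the full boundary area when it is at least $n$ times that of the outward minimizing hull. The case of a general mean-convex domain is not settled.
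\end{abstract}

\maketitle

\noindent\underline{Keywords}: Minkowski inequality, Bonnesen inequality, outward minimizing hull, thin obstacle problem, free boundary minimal hypersurfaces.

\section{Introduction}

The Minkowski inequality bounds the total mean curvature of a convex body from below in terms of its boundary area. Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge3$ with nonnegative Ricci curvature and asymptotic volume ratio $\AVR>0$, and set
\[
\MM(A):=(n-1)\bigl(\AVR\abs{\Sph^{n-1}}\bigr)^{\frac1{n-1}}A^{\frac{n-2}{n-1}}.
\]
Monotonicity formulas along the level sets of $p$-capacitary potentials \cite{AFM,BFM}, or along the weak inverse mean curvature flow \cite{HI,BPP}, show that every smooth compact domain $\Omega\subset M$ satisfies
\begin{equation}\label{eq:hull}
\int_{\partial\Omega}\abs H\ge\MM(\abs{\partial\Omega^*}),
\end{equation}
where $\Omega^*$ is the strictly outward minimizing hull of $\Omega$. The hull is built into both methods. The flow jumps to $\partial\Omega^*$ at time zero, and the $p$-capacities detect only $\abs{\partial\Omega^*}$ as $p\to1^+$. One would like to know whether the stronger inequality
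\begin{equation}\label{eq:true}
\int_{\partial\Omega}\abs H\ge\MM(\abs{\partial\Omega})
\end{equation}
holds. For mean-convex domains of $\R^n$ this is a long-standing question, see \cite{GL,DHMT}.

In $\R^3$, inequality \eqref{eq:true} was recently proved by Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM26}, and Luo and Wei \cite{LW}. These proofs split the area into a part governed by a hull and a remainder. The remainder is estimated linearly, through the first variation along the position vector, and the resulting circumradius is controlled by a mean width bound such as Topping's \cite{Top}. For $n\ge4$ the total mean curvature does not control the circumradius, and the Euclidean problem is listed as open in \cite{FM26}. On a curved manifold there is no position vector either. Under nonnegative sectional curvature, Brendle's Michael--Simon inequality \cite{Bre} gives \eqref{eq:true} up to the factor $(\abs{\B^{n-1}}/\abs{\Sph^{n-1}})^{1/(n-1)}$.

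In this paper we keep the splitting of \cite{LL,FM26,LW} and look for a linear estimate that needs neither of those two ingredients. Our model is Bonnesen's inequality \cite{Bon,Oss}: the circumradius of a simple closed plane curve of length $L$, enclosing area $A$, is at most the larger root of $\pi\rho^2-L\rho+A$. For a domain $E\subset M$, we define the \emph{Bonnesen radius} $\rho(E)$ as the largest root of
\begin{equation}\label{eq:poly}
\BB_E(\rho):=\AVR\abs{\B^n}\rho^n-\abs{\partial E}\rho+(n-1)\abs E.
\end{equation}
Our first result reads as follows.

\begin{theorem}[Bonnesen-type inequality, sectional curvature]\label{thm:sec}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge3$ with nonnegative sectional curvature and Euclidean volume growth. Let $E\subset M$ be a smooth compact domain. Then every compact hypersurface $\Sigma\subset E$, with or without boundary, satisfies
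\begin{equation}\label{eq:sec}
(n-1)\abs\Sigma\le\rho(E)\left(\abs{\partial\Sigma}+\int_\Sigma\abs H\right).
\end{equation}
\end{theorem}

For a Euclidean ball, $\rho(E)$ is the radius, and equality holds for $\partial E$ and for every free boundary minimal hypersurface. The constant does not involve the diameter of $E$ or the topology of $\Sigma$. The proof uses the Alexandrov--Bakelman--Pucci method in the form developed by Cabr\'e \cite{Cab} and Brendle \cite{Bre}. The additional ingredient is a thin obstacle problem in $E$, whose obstacle is Brendle's auxiliary function on $\Sigma$. The slopes captured by $\Sigma$ are then measured by the flux of the solution. This flux is fixed by $E$, however many sheets $\Sigma$ has.

Under a Ricci bound alone we can treat minimal hypersurfaces with free boundary.

\begin{theorem}[Bonnesen-type inequality, Ricci curvature]\label{thm:ric}
Let $(E,g)$ be a compact connected Riemannian manifold of dimension $n\ge3$ with nonnegative Ricci curvature and nonempty convex boundary. Let $\Sigma\subset E$ be a free boundary minimal hypersurface and let $\lambda:=\abs{\partial\Sigma}/\abs\Sigma$. Then
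\begin{equation}\label{eq:ric}
\frac n{n-1}\abs E\lambda^2-2\abs{\partial E}\lambda+\int_{\partial E}H\le0 .
\end{equation}
In particular,
\begin{equation}\label{eq:ric2}
\frac{\abs{\partial\Sigma}}{\abs\Sigma}\ge\frac1{2\abs{\partial E}}\int_{\partial E}H .
\end{equation}
\end{theorem}

Equality in \eqref{eq:ric} holds again for every free boundary minimal hypersurface of a Euclidean ball. The nonnegativity of the discriminant is Reilly's inequality $(n-1)\abs{\partial E}^2\ge n\abs E\int_{\partial E}H$ \cite{Rei80}, so \eqref{eq:ric} refines it. For strictly convex boundary, a linear bound with an unspecified constant follows from White's theorem \cite{Whi}, as used by Fraser and Li \cite{FL}. Applying Reilly's formula on both sides of a minimal hypersurface is an idea of Choi and Wang \cite{CW}. We apply it to a potential generated by the area measure of $\Sigma$. A related recent result is Deng's $L^2$ Michael--Simon inequality under nonnegative Ricci curvature \cite{Den}.

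We return to the Minkowski inequality. The \emph{cavities} of $\Omega$ are the bounded components of $M\smallsetminus\Omega$. We write $\widehat\Omega$ for the union of $\Omega$ and its cavities, and $\partial_c\Omega:=\partial\Omega\smallsetminus\partial\widehat\Omega$.

\begin{theorem}[Minkowski inequality with hidden area]\label{thm:mink}
Let $(M,g)$ be as in Theorem~\ref{thm:sec} and let $\Omega\subset M$ be a smooth compact domain. The following statements hold:
\begin{enumerate}
\item\label{it:large} if $\abs{\partial\Omega}\ge n\abs{\partial\Omega^*}$, then \eqref{eq:true} holds;
\item\label{it:all} with no further assumption,
\[
\int_{\partial\Omega}\abs H\ge n^{-\frac{n-2}{(n-1)^2}}\,\MM(\abs{\partial\Omega});
\]
\item\label{it:cav} if $3\le n\le5$, then
\begin{equation}\label{eq:cav}
\int_{\partial\Omega}\abs H\ge\MM\bigl(\abs{\partial\Omega^*}+\abs{\partial_c\Omega}\bigr),
\end{equation}
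with strict inequality if $\Omega$ has a cavity. In particular, \eqref{eq:true} holds whenever $\widehat\Omega$ is outward minimizing.
\end{enumerate}
\end{theorem}

No condition is imposed on the number, shape or curvature of the cavities. The factor in \eqref{it:all} exceeds $0.75$ for $n=3$ and $0.73$ for $n=4$, whereas the one from \cite{Bre} is $1/2$ and less than $0.60$, respectively.

Our last result concerns a model family of mean-convex sets that are not outward minimizing. Slit a convex domain $E$ along a free boundary minimal hypersurface $\Sigma$. The two sides of the slit add $2\abs\Sigma$ to the area. The two right-angled edges add $\pi\abs{\partial\Sigma}$ to the total mean curvature. The next theorem is \eqref{eq:true} for these sets.

\begin{theorem}[Minkowski inequality with minimal walls]\label{thm:walls}
Let $(M,g)$ be a complete Riemannian manifold of dimension $3\le n\le5$ with nonnegative Ricci curvature and Euclidean volume growth. Let $E\subset M$ be a connected outward minimizing smooth compact domain with convex boundary, and let $\Sigma\subset E$ be a free boundary minimal hypersurface. Then
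\[
\int_{\partial E}H+\pi\abs{\partial\Sigma}>\MM\bigl(\abs{\partial E}+2\abs\Sigma\bigr).
\]
\end{theorem}

These results fall short of proving \eqref{eq:true} for every mean-convex domain. Under nonnegative sectional curvature they leave open the range $\abs{\partial\Omega^*}<\abs{\partial\Omega}<n\abs{\partial\Omega^*}$. The obstruction is described in Remark~\ref{rmk:pockets}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation, states the results we quote and records some properties of the Bonnesen radius. Theorem~\ref{thm:sec} is proved in Section~\ref{sec:sec} and Theorem~\ref{thm:ric} in Section~\ref{sec:ric}. These two sections are independent of each other. Section~\ref{sec:cons} derives Theorems~\ref{thm:mink} and~\ref{thm:walls}.

\section{Preliminaries and notation}\label{sec:prelim}

The ambient manifold is connected and has dimension $n\ge3$. A \emph{domain} is a nonempty compact set which is the closure of an open set with smooth boundary. A \emph{hypersurface} is a nonempty smooth compact embedded submanifold of dimension $n-1$, possibly with boundary. Neither is required to be connected, and hypersurfaces need not be two-sided. Given a local unit normal $\nu$, we set $h(X,Y):=\ip{\nabla_X\nu}Y$ and $H:=\tr h$. On the boundary of a domain, $\nu$ points outward, and convex means $h\ge0$. The outward conormal of a hypersurface is denoted by $\eta$. Bars denote Hausdorff measure of the appropriate dimension, and we omit this measure from integrals. We abbreviate
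\[
\VV(\Sigma):=\abs{\partial\Sigma}+\int_\Sigma\abs H .
\]
A hypersurface $\Sigma\subset E$ is \emph{free boundary minimal} if $H=0$, $\partial\Sigma=\Sigma\cap\partial E$, and $\Sigma$ meets $\partial E$ orthogonally.

In the rest of this section, $(M,g)$ is complete, $\Ric\ge0$, and
\[
\AVR:=\lim_{r\to+\infty}\frac{\abs{B_r(o)}}{\abs{\B^n}r^n}>0 .
\]

\subsection{Outward minimizing hulls}
We will use the following known facts.

\begin{proposition}\label{prop:known}
Let $\Omega\subset M$ be a domain. Then:
\begin{enumerate}
\item\label{it:iso} $\abs{\partial\Omega}^n\ge n^n\AVR\abs{\B^n}\abs\Omega^{n-1}$;
\item\label{it:inf} $\abs{\partial\Omega^*}=\inf\{\abs{\partial E}: E\text{ is a domain containing }\Omega\}$;
\item\label{it:mink} inequality \eqref{eq:hull} holds.
\end{enumerate}
\end{proposition}

Item \eqref{it:iso} is \cite[Corollary 1.3]{Bre}. For \eqref{it:inf} see \cite{FM22} and \cite[Section 2.2]{BPP}. Item \eqref{it:mink} is \cite[Theorem 1.1]{BFM}, see also \cite[Theorem 5.4]{BPP}. A domain is outward minimizing if $\abs{\partial\Omega}=\abs{\partial\Omega^*}$.

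If $\Omega\subseteq E$, then $\widehat\Omega\subseteq\widehat E$ and $\partial\widehat E\subseteq\partial E$. Hence \eqref{it:inf} gives
\begin{equation}\label{eq:fill}
\abs{\partial\widehat\Omega^*}=\abs{\partial\Omega^*}.
\end{equation}
If $\Omega$ has cavities, the closure of their union is a domain with boundary $\partial_c\Omega$.

\subsection{The Bonnesen radius}

\begin{lemma}\label{lem:radius}
The Bonnesen radius of a domain $E$ is well defined, and:
\begin{enumerate}
\item\label{it:r1} $\BB_E(\rho)\le0$ implies $\rho\le\rho(E)$, and
\[
\frac{n\abs E}{\abs{\partial E}}\le\rho(E)\le\left(\frac{n\abs{\partial E}}{\AVR\abs{\Sph^{n-1}}}\right)^{\frac1{n-1}};
\]
\item\label{it:r2} $\rho(E')\le\rho(E)$ for every connected component $E'$ of $E$;
\item\label{it:r3} if $\abs{E_j}\to\abs E$ and $\abs{\partial E_j}\to\abs{\partial E}$, then $\limsup_j\rho(E_j)\le\rho(E)$.
\end{enumerate}
\end{lemma}

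\begin{proof}
The polynomial $\BB_E$ tends to $+\infty$ as $\rho\to+\infty$, and Proposition~\ref{prop:known}\eqref{it:iso} says that $\BB_E(n\abs E/\abs{\partial E})\le0$. This gives the existence of $\rho(E)$, the implication in \eqref{it:r1} and the lower bound. The upper bound follows by dropping the term $(n-1)\abs E$ from $\BB_E(\rho(E))=0$.

Let $E_1,\dots,E_m$ be the components of $E$, with $\rho:=\rho(E_1)$ the largest of their radii. By \eqref{it:r1}, $\rho\abs{\partial E_i}\ge n\abs{E_i}$ for each $i$. Therefore $\BB_E(\rho)\le\BB_{E_1}(\rho)=0$, which proves \eqref{it:r2}. Finally, the sequence $\rho(E_j)$ is bounded and each of its limit points is a root of $\BB_E$.
\end{proof}

\section{Bonnesen-type inequality under nonnegative sectional curvature}\label{sec:sec}

Throughout this section $(M,g)$ is as in Theorem~\ref{thm:sec}. We will deduce that theorem from the following family of inequalities.

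\begin{theorem}\label{thm:family}
Let $E$ be a connected domain and let $\Sigma$ be a connected hypersurface in the interior of $E$. Put $\lambda:=\VV(\Sigma)/\abs\Sigma$. Then, for every $0\le c<\abs{\partial E}/\abs E$,
\begin{equation}\label{eq:family}
\AVR\abs{\B^n}\le\left(\frac cn\right)^n\abs E+\left(\frac\lambda{n-1}\right)^{n-1}\bigl(\abs{\partial E}-c\abs E\bigr).
\end{equation}
\end{theorem}

We fix $E$, $\Sigma$ and $c$ as above, and set $Q:=\abs{\partial E}-c\abs E>0$. By the choice of $\lambda$, the problem
\begin{equation}\label{eq:u}
\begin{cases}
\Delta_\Sigma u=\lambda-\abs H&\text{on }\Sigma,\\
\partial_\eta u=1&\text{on }\partial\Sigma,
\end{cases}
\end{equation}
has a solution. Since $\abs H$ is Lipschitz, $u\in C^2(\Sigma)$.

\subsection{A thin obstacle problem}

\begin{lemma}\label{lem:obstacle}
There exist $w\in W^{1,2}(E)\cap C^0(E)$ and a nonnegative measure $\kappa$ such that:
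\begin{enumerate}
\item $w\le u$ on $\Sigma$, and $\kappa$ is supported on the closed set $Z:=\{x\in\Sigma:w(x)=u(x)\}$;
\item $\Delta w=c+\kappa$ in the interior of $E$, $w$ is smooth on $E\smallsetminus Z$, and $\partial_\nu w=1$ on $\partial E$;
\item $\kappa(\Sigma)=Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We minimize
\[
J(w):=\int_E\left(\frac12\abs{\nabla w}^2+cw\right)-\int_{\partial E}w
\]
among the functions $w\in W^{1,2}(E)$ whose trace on $\Sigma$ is at most $u$. Let $\overline w\le\max u$ be the mean of this trace. The Poincar\'e and trace inequalities give $\|w-\overline w\|_{W^{1,2}}\le C\|\nabla w\|_{L^2}$, so that
\[
J(w)\ge\frac12\|\nabla w\|_{L^2}^2-C\|\nabla w\|_{L^2}-Q\overline w .
\]
As $Q>0$, the functional is coercive on this closed convex set and has a minimizer $w$. If $\varphi\in C^\infty(E)$ is nonnegative on $\Sigma$, then $w-t\varphi$ is admissible for $t>0$. Hence there is a nonnegative measure $\kappa$, supported on $\Sigma$, with
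\[
\int\varphi\,d\kappa=\int_{\partial E}\varphi-\int_E\bigl(\ip{\nabla w}{\nabla\varphi}+c\varphi\bigr)\qquad\text{for every }\varphi\in C^\infty(E).
\]
This is the equation together with the Neumann condition, and $\varphi=1$ gives $\kappa(\Sigma)=Q$. Elliptic regularity makes $w$ smooth up to $\partial E$ away from the support of $\kappa$. In the interior $w$ is subharmonic. We take its upper semicontinuous representative, whose value at each point is the limit of its averages.

We first show that $w\le u$ at every point $x\in\Sigma$. For $\varepsilon>0$, the function $v:=(w-u(x)-\varepsilon)_+$ is bounded and subharmonic near $x$, and its trace vanishes on $\Sigma\cap B_s(x)$ for small $s$. Since $\Delta v^2\ge2\abs{\nabla v}^2$, the function $d(x,\cdot)^{2-n}\abs{\nabla v}^2$ is integrable near $x$. The Poincar\'e inequality for functions vanishing on $\Sigma\cap B_s(x)$ then yields
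\[
s^{-n}\int_{B_s(x)}v^2\le Cs^{2-n}\int_{B_s(x)}\abs{\nabla v}^2\xrightarrow{s\to0^+}0 .
\]
Thus $w(x)\le u(x)+\varepsilon$, and $\varepsilon$ is arbitrary. In particular, $Z$ is closed. Near a point of $\Sigma\smallsetminus Z$, the function $u-w$ is bounded below by a positive constant. Variations of both signs are admissible there, so $\kappa$ is supported on $Z$.

It remains to prove lower semicontinuity at $x\in Z$. Given $\varepsilon>0$, the function $v:=u(x)+\varepsilon-w$ is nonnegative and superharmonic near $x$, and $v\le2\varepsilon$ on $Z$ near $x$. For $z\notin Z$ close to $x$, let $z'$ be a nearest point of $Z$ and put $s:=d(z,z')$. We have $\Delta v=-c$ in $B_s(z)\subset B_{2s}(z')$. The mean value inequalities give
\[
v(z)\le Cs^{-n}\int_{B_s(z)}v+Cs^2\le Cs^{-n}\int_{B_{2s}(z')}v+Cs^2\le Cv(z')+Cs^2,
\]
with $C$ independent of $\varepsilon$. Letting $z\to x$ and then $\varepsilon\to0^+$ concludes the proof.
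\end{proof}

\subsection{Main computations}
Let $k$ be the density of the absolutely continuous part of $\kappa$ with respect to the area measure of $\Sigma$. Then
\begin{equation}\label{eq:density}
\int_\Sigma k\le Q,\qquad\kappa(B_s(x))=k(x)\abs{\B^{n-1}}s^{n-1}+o(s^{n-1})\quad\text{for almost every }x\in\Sigma .
\end{equation}
The next lemma shows that $k(x)$ bounds the range of normal slopes with which $w$ can be touched from below at $x$.

\begin{lemma}\label{lem:flux}
Let $x\in\Sigma\smallsetminus\partial\Sigma$ satisfy the expansion in \eqref{eq:density}. Suppose that $\xi_1,\xi_2\in T_xM$ satisfy $\xi_1-\xi_2=\delta\nu(x)$ and
\[
w(\exp_xv)\ge w(x)+\ip{\xi_i}v-C\abs v^2\qquad\text{for small }v\in T_xM\text{ and }i=1,2 .
\]
Then $\abs\delta\le k(x)$.
\end{lemma}

\begin{proof}
In polar coordinates at $x$, write the volume element as $j(s,\omega)s^{n-1}\,ds\,d\omega$, where $j=1+O(s^2)$ and $\partial_sj=O(s)$. The function
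\[
\phi(s):=\int_{\Sph^{n-1}}\bigl(w(\exp_xs\omega)-w(x)\bigr)j(s,\omega)\,d\omega
\]
is locally absolutely continuous for small $s>0$, and $\phi(0^+)=0$. Testing $\Delta w=c+\kappa$ with radial functions, we find for almost every $s$
\[
\phi'(s)=s^{1-n}\bigl(\kappa(B_s(x))+c\abs{B_s(x)}\bigr)+O(s)=k(x)\abs{\B^{n-1}}+o(1).
\]
So $\phi(s)=k(x)\abs{\B^{n-1}}s+o(s)$. On the other hand,
\[
\max_i\ip{\xi_i}v=\frac12\ip{\xi_1+\xi_2}v+\frac{\abs\delta}2\abs{\ip v\nu}
\qquad\text{and}\qquad
\int_{\Sph^{n-1}}\abs{\ip\omega\nu}\,d\omega=2\abs{\B^{n-1}}.
\]
Therefore $\phi(s)\ge\abs\delta\abs{\B^{n-1}}s-O(s^2)$, and the claim follows.
\end{proof}

The following Jacobian estimate is due to Brendle \cite{Bre}. We include the proof because we need a local version, in codimensions zero and one.

\begin{lemma}\label{lem:jac}
Let $\Lambda\subset M$ be a submanifold without boundary of dimension $m\in\{n-1,n\}$, and let $f\in C^2(\Lambda)$ and $r>0$. On the normal bundle of $\Lambda$ define
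\[
\xi(x,y):=\nabla^\Lambda f(x)+y\nu(x),\qquad\Phi(x,y):=\exp_x\bigl(r\xi(x,y)\bigr),
\]
where all terms containing $y$ are absent if $m=n$. Fix $(x,y)$ and write $\xi=\xi(x,y)$ and $p=\Phi(x,y)$. Suppose that $\Delta_\Lambda f(x)+yH(x)\le b$ for some $b\ge0$, and that
\begin{equation}\label{eq:min}
rf(z)+\frac12d(z,p)^2\ge rf(x)+\frac12r^2\abs\xi^2\qquad\text{for all }z\in\Lambda\text{ near }x .
\end{equation}
Then $\abs{\det D\Phi(x,y)}\le r^{n-m}(1+rb/m)^m$.
\end{lemma}

\begin{proof}
Let $\gamma(t):=\exp_x(t\xi)$ for $t\in[0,r]$, and let $q:=\nabla^2_\Lambda f+yh$ on $T_x\Lambda$. Choose a parallel orthonormal frame $e_1,\dots,e_n$ along $\gamma$ whose first $m$ vectors span $T_x\Lambda$ at $t=0$. Let $P(t)$ be the matrix of the differential of $(x,y)\mapsto\exp_x(t\xi(x,y))$ in this frame. Its columns are Jacobi fields $X_i$. They satisfy $X_i(0)=e_i$ and $\ip{X_i'(0)}{e_j}=q_{ij}$ for $i,j\le m$. If $m=n-1$, also $X_n(0)=0$ and $X_n'(0)=e_n$. Moreover, $P''=-SP$, where $S\ge0$ is the Jacobi operator.

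By \eqref{eq:min}, $\gamma$ minimizes $f(\sigma(0))+\frac12\int_0^r\abs{\sigma'}^2$ among nearby paths $\sigma$ from $\Lambda$ to $p$. The second variation gives
\[
q(X(0),X(0))+\int_0^r\bigl(\abs{X'}^2-\ip{SX}X\bigr)\,dt\ge0
\]
for every piecewise smooth field $X$ with $X(0)\in T_x\Lambda$ and $X(r)=0$. Suppose that a linear combination of the $X_i$ vanishes at some $t_0\in(0,r)$. Extended by zero after $t_0$, it is a null vector of this nonnegative form. It is then smooth, and so it vanishes identically. Thus $P(t)$ is invertible for $0<t<r$.

The matrix $U:=P'P^{-1}$ is symmetric, since $P^TP'$ is symmetric at $t=0$, and it satisfies $U'\le-U^2$. The partial trace $\tau:=\sum_{i\le m}U_{ii}$ obeys $\tau'\le-\tau^2/m$ and $\tau(0^+)=\tr q\le b$. Hence $\tau\le b/(1+tb/m)$. If $m=n-1$, we also have $U_{nn}'\le-U_{nn}^2$, whence $U_{nn}\le1/t$. Since $(\log\det P)'=\tr U$ and $t^{m-n}\det P(t)\to1$ as $t\to0^+$, the estimate follows by integration.
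\end{proof}

\subsection{Proof of Theorems~\ref{thm:family} and~\ref{thm:sec}}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Fix $r>0$. We call $\xi\in T_xM$ an \emph{$r$-slope} at $x\in E$ if $\abs\xi<1$ and
\begin{equation}\label{eq:slope}
rw(z)+\frac12d\bigl(z,\exp_x(r\xi)\bigr)^2\ge rw(x)+\frac12r^2\abs\xi^2\qquad\text{for every }z\in E .
\end{equation}
Taking $z=x$ shows that the geodesic from $x$ to $\exp_x(r\xi)$ is minimizing. Toponogov's theorem then gives $d(\exp_xv,\exp_x(r\xi))\le\abs{v-r\xi}$ for small $v$. Therefore
\begin{equation}\label{eq:touch}
w(\exp_xv)\ge w(x)+\ip\xi v-\frac{\abs v^2}{2r}\qquad\text{for small $v$ with }\exp_xv\in E .
\end{equation}

\smallskip
\noindent\emph{Step 1: location of the slopes.}
There are no $r$-slopes at points of $\partial E$, since \eqref{eq:touch} would give $1=\partial_\nu w\le\ip\xi\nu<1$. At an interior point $x\notin Z$, \eqref{eq:touch} forces $\xi=\nabla w(x)$.

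Now let $x\in Z$. As $w\le u$ on $\Sigma$ with equality at $x$, both \eqref{eq:slope} and \eqref{eq:touch} hold along $\Sigma$ with $u$ in place of $w$. The condition $\partial_\eta u=1$ excludes $x\in\partial\Sigma$ as before. At the remaining points of $Z$ we must have $\xi=\nabla^\Sigma u(x)+y\nu(x)$ with $\abs y<1$.

Let $G_r$ be the set of points of $E\smallsetminus Z$ that have an $r$-slope. Let $N_r$ be the set of pairs $(x,y)$ in the normal bundle of $\Sigma$ such that $x\in Z\smallsetminus\partial\Sigma$ and $\nabla^\Sigma u(x)+y\nu(x)$ is an $r$-slope at $x$. Both sets are Borel.

\smallskip
\noindent\emph{Step 2: covering.}
Let $T_r:=\{p\in M:d(z,p)<r\text{ for all }z\in E\}$. For $p\in T_r$, the continuous function $rw+\frac12d(\cdot,p)^2$ attains its minimum over $E$ at some point $x$. Write $p=\exp_x(r\xi)$ with $r\abs\xi=d(x,p)$. Then $\xi$ is an $r$-slope at $x$. By Step 1, $T_r$ is covered by the image of $G_r$ under $x\mapsto\exp_x(r\nabla w)$, together with the image of $N_r$ under $(x,y)\mapsto\exp_x(r(\nabla^\Sigma u+y\nu))$.

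\smallskip
\noindent\emph{Step 3: volume estimate.}
On $G_r$ we have $\Delta w=c$. On $N_r$, equation \eqref{eq:u} gives $\Delta_\Sigma u+yH=\lambda-\abs H+yH\le\lambda$. By Lemma~\ref{lem:jac} and the area formula,
\[
\abs{T_r}\le\left(1+\frac{rc}n\right)^n\abs E+r\left(1+\frac{r\lambda}{n-1}\right)^{n-1}\int_\Sigma\Hff^1\bigl(\{y:(x,y)\in N_r\}\bigr)\,d\Hff^{n-1}(x).
\]
By \eqref{eq:touch} and Lemma~\ref{lem:flux}, the set in the last integrand has diameter at most $k(x)$ for almost every $x$. So the integral is at most $Q$, by \eqref{eq:density}. Finally, $T_r$ contains the ball of radius $r-\operatorname{diam}E$ about any point of $E$. Dividing by $r^n$ and letting $r\to+\infty$, we obtain \eqref{eq:family}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sec}]
Both sides of \eqref{eq:sec} are additive over the components of $\Sigma$. By Lemma~\ref{lem:radius}\eqref{it:r2}, we may thus assume that $\Sigma$ and $E$ are connected. Replacing $E$ with a small closed tubular neighborhood and using Lemma~\ref{lem:radius}\eqref{it:r3}, we may also assume that $\Sigma$ lies in the interior of $E$.

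Theorem~\ref{thm:family} with $c=0$ shows that $\lambda>0$. Put $\rho:=(n-1)/\lambda$. We must prove that $\rho\le\rho(E)$. If $\rho\le n\abs E/\abs{\partial E}$, this follows from Lemma~\ref{lem:radius}\eqref{it:r1}. Otherwise $c:=n/\rho$ is admissible in \eqref{eq:family}. Multiplying that inequality by $\rho^n$ gives
\[
\AVR\abs{\B^n}\rho^n\le\abs E+\rho\abs{\partial E}-n\abs E .
\]
This says that $\BB_E(\rho)\le0$, so again $\rho\le\rho(E)$.
\end{proof}

\section{Bonnesen-type inequality under nonnegative Ricci curvature}\label{sec:ric}

Let $E$ and $\Sigma$ be as in Theorem~\ref{thm:ric}. We will prove that
\begin{equation}\label{eq:ricfamily}
\int_{\partial E}H\le\frac{n-1}n\,\frac{(\abs{\partial E}-a\abs\Sigma)^2}{\abs E}+2a\abs{\partial\Sigma}\qquad\text{for every }a\in\R .
\end{equation}
Formally, this is Reilly's formula for a function with constant Laplacian away from $\Sigma$, whose normal derivative jumps by $a$ across $\Sigma$. To avoid regularity questions along $\partial\Sigma$, we spread the jump over a thin layer.

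\subsection{Regularization of the hypersurface}
Extend $E$ and $\Sigma$ smoothly a little beyond $\partial E$. Let $t$ be the signed distance from the extended hypersurface, which is locally defined up to sign, and let $N:=\nabla t$. Fix an even nonnegative function $\chi\in C_c^\infty(-1,1)$ with integral one. For small $\varepsilon>0$,
\[
\theta_\varepsilon:=\frac1\varepsilon\chi\left(\frac t\varepsilon\right)
\qquad\text{and}\qquad
T_\varepsilon:=\theta_\varepsilon\,(g-N\otimes N)
\]
are globally defined and smooth on $E$. They are supported in the layer $L_\varepsilon:=\{\abs t<\varepsilon\}\cap E$.

\begin{lemma}\label{lem:layer}
As $\varepsilon\to0^+$, we have $\int_E\theta_\varepsilon\to\abs\Sigma$ and $\int_{\partial E}\theta_\varepsilon\to\abs{\partial\Sigma}$. If $w_\varepsilon\in C^\infty(E)$ satisfy $\partial_\nu w_\varepsilon=1$ on $\partial E$ and $\|w_\varepsilon\|_{W^{2,2}(E)}\le C\varepsilon^{-1/2}$, then
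\[
\lim_{\varepsilon\to0^+}\int_E\ip{T_\varepsilon}{\nabla^2w_\varepsilon}=\abs{\partial\Sigma}.
\]
\end{lemma}

\begin{proof}
The first two limits follow from the coarea formula and the orthogonality of $\Sigma$ and $\partial E$.

Since $\nabla\theta_\varepsilon$ is parallel to $N$ and $\nabla_NN=0$, we have $\dv T_\varepsilon=-\theta_\varepsilon(\Delta t)N$. Every point of $L_\varepsilon$ lies within $O(\varepsilon)$ of $\Sigma$, on which $\Delta t=0$. Likewise, every point of $L_\varepsilon\cap\partial E$ lies within $O(\varepsilon)$ of $\partial\Sigma$, on which $\ip N\nu=0$. Therefore
\[
\abs{\dv T_\varepsilon}\le C\quad\text{on }L_\varepsilon,\qquad\abs{T_\varepsilon\nu-\theta_\varepsilon\nu}\le C\quad\text{on }L_\varepsilon\cap\partial E .
\]
Integrating by parts and using $\partial_\nu w_\varepsilon=1$, we get
\[
\left|\int_E\ip{T_\varepsilon}{\nabla^2w_\varepsilon}-\int_{\partial E}\theta_\varepsilon\right|\le C\int_{L_\varepsilon}\abs{\nabla w_\varepsilon}+C\int_{L_\varepsilon\cap\partial E}\abs{\nabla w_\varepsilon}.
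\]
Both sets on the right have measure $O(\varepsilon)$. By the Sobolev and trace embeddings, the norms of $\nabla w_\varepsilon$ in $L^{2n/(n-2)}(E)$ and in $L^{2(n-1)/(n-2)}(\partial E)$ are $O(\varepsilon^{-1/2})$. H\"older's inequality bounds the right-hand side by $C\varepsilon^{1/n}+C\varepsilon^{1/(2n-2)}$, which tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ric}}
Fix $a\in\R$ and put $c_\varepsilon:=\bigl(\abs{\partial E}-a\int_E\theta_\varepsilon\bigr)/\abs E$. Let $w=w_\varepsilon$ be the solution with mean zero of
\[
\begin{cases}
\Delta w=c_\varepsilon+a\theta_\varepsilon&\text{in }E,\\
\partial_\nu w=1&\text{on }\partial E .
\end{cases}
\]
Since $\|\theta_\varepsilon\|_{L^2}\le C\varepsilon^{-1/2}$, elliptic estimates show that Lemma~\ref{lem:layer} applies to $w_\varepsilon$.

The tensor $R:=\nabla^2w-a\theta_\varepsilon N\otimes N$ has trace $c_\varepsilon$, and
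\begin{align*}
(\Delta w)^2&=c_\varepsilon^2+2a\theta_\varepsilon\Delta w-a^2\theta_\varepsilon^2,\\
\abs{\nabla^2w}^2&=\abs R^2+2a\theta_\varepsilon\nabla^2w(N,N)-a^2\theta_\varepsilon^2 .
\end{align*}
The singular terms $a^2\theta_\varepsilon^2$ cancel in the difference. As $\abs R^2\ge c_\varepsilon^2/n$, we obtain
\begin{equation}\label{eq:pointwise}
(\Delta w)^2-\abs{\nabla^2w}^2\le\frac{n-1}nc_\varepsilon^2+2a\ip{T_\varepsilon}{\nabla^2w}.
\end{equation}
Reilly's formula \cite{Rei77} states that
\[
\int_E\Bigl((\Delta w)^2-\abs{\nabla^2w}^2-\Ric(\nabla w,\nabla w)\Bigr)=\int_{\partial E}\Bigl(H(\partial_\nu w)^2+2\,\partial_\nu w\,\Delta_{\partial E}w+h(\nabla^\top w,\nabla^\top w)\Bigr).
\]
The middle term on the right integrates to zero because $\partial_\nu w=1$. Using $\Ric\ge0$, $h\ge0$ and \eqref{eq:pointwise}, we find
\[
\int_{\partial E}H\le\frac{n-1}nc_\varepsilon^2\abs E+2a\int_E\ip{T_\varepsilon}{\nabla^2w}.
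\]
By Lemma~\ref{lem:layer}, this gives \eqref{eq:ricfamily} as $\varepsilon\to0^+$.

Choose $a$ so that $\abs{\partial E}-a\abs\Sigma=\frac n{n-1}\lambda\abs E$. Since $\abs{\partial\Sigma}=\lambda\abs\Sigma$, the right-hand side of \eqref{eq:ricfamily} equals $2\lambda\abs{\partial E}-\frac n{n-1}\lambda^2\abs E$. This proves \eqref{eq:ric}, and \eqref{eq:ric2} follows by dropping the quadratic term.\qed

\section{Geometric consequences}\label{sec:cons}

Throughout this section we write $\beta:=(n-2)/(n-1)$, so that $\MM$ is homogeneous of degree $\beta$.

\subsection{The area hidden by the hull}
The following form of Theorem~\ref{thm:sec} compares any hypersurface in $\Omega$ with the right-hand side of \eqref{eq:hull}.

\begin{proposition}\label{prop:linear}
Let $(M,g)$ be as in Theorem~\ref{thm:sec}, let $\Omega$ be a domain and let $\Sigma\subset\Omega$ be a hypersurface. Then
\begin{equation}\label{eq:linear}
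\VV(\Sigma)\ge n^{-\frac1{n-1}}\,\frac{\abs\Sigma}{\abs{\partial\Omega^*}}\,\MM(\abs{\partial\Omega^*}).
\end{equation}
\end{proposition}

\begin{proof}
For every domain $E\supseteq\Omega$, Theorem~\ref{thm:sec} and Lemma~\ref{lem:radius}\eqref{it:r1} give
\[
\VV(\Sigma)\ge(n-1)\abs\Sigma\left(\frac{\AVR\abs{\Sph^{n-1}}}{n\abs{\partial E}}\right)^{\frac1{n-1}}.
\]
Take the supremum over $E$ and use Proposition~\ref{prop:known}\eqref{it:inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mink}]
Put $q:=\abs{\partial\Omega}/\abs{\partial\Omega^*}$. Inequality \eqref{eq:hull} and Proposition~\ref{prop:linear} with $\Sigma=\partial\Omega$ give
\[
\int_{\partial\Omega}\abs H\ge\max\left\{q^{-\beta},\,(q/n)^{1-\beta}\right\}\MM(\abs{\partial\Omega}).
\]
This proves \eqref{it:large}. The geometric mean of the two entries with weights $1-\beta$ and $\beta$ equals $n^{-\beta(1-\beta)}$, which proves \eqref{it:all}.

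We turn to \eqref{it:cav}. If there are no cavities, \eqref{eq:cav} is \eqref{eq:hull}. Otherwise, set
\[
\mu:=\frac{\abs{\partial_c\Omega}}{\abs{\partial\Omega^*}}>0,\qquad\mu_0:=n^{\frac1{n-1}},\qquad\phi(\mu):=(1+\mu)^\beta-1 .
\]
By \eqref{eq:hull} applied to $\widehat\Omega$, together with \eqref{eq:fill}, we have $\int_{\partial\widehat\Omega}\abs H\ge\MM(\abs{\partial\Omega^*})$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
\int_{\partial_c\Omega}\abs H>\phi(\mu)\,\MM(\abs{\partial\Omega^*}).
\end{equation}
Apply Proposition~\ref{prop:linear} to $\partial_c\Omega\subset\widehat\Omega$, and apply \eqref{it:all} to the closure of the union of the cavities. These give
\[
\int_{\partial_c\Omega}\abs H\ge\max\left\{\frac\mu{\mu_0},\left(\frac\mu{\mu_0}\right)^\beta\right\}\MM(\abs{\partial\Omega^*}).
\]
The function $\phi(\mu)/\mu$ is decreasing by concavity, while $\phi(\mu)/\mu^\beta=(1+1/\mu)^\beta-(1/\mu)^\beta$ is increasing. Using the former for $\mu\ge\mu_0$ and the latter for $\mu\le\mu_0$, we get
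\[
\phi(\mu)\le\phi(\mu_0)\max\left\{\frac\mu{\mu_0},\left(\frac\mu{\mu_0}\right)^\beta\right\}.
\]
Hence \eqref{eq:goal} holds as soon as $\phi(\mu_0)<1$, that is, $(1+\mu_0)^{n-2}<2^{n-1}$. For $n=3$ this reads $1+\sqrt3<4$. For $n=4$ we have $\mu_0<1.6$ and $2.6^2<8$. For $n=5$ we have $\mu_0<1.5$ and $2.5^3<16$.

Finally, if $\widehat\Omega$ is outward minimizing, then $\abs{\partial\Omega^*}+\abs{\partial_c\Omega}=\abs{\partial\Omega}$ by \eqref{eq:fill}.
\end{proof}

\begin{remark}
Equality in \eqref{eq:cav} holds exactly when $\Omega$ has no cavities and attains equality in \eqref{eq:hull}. By \cite[Theorem 5.4]{BPP}, the exterior of $\Omega$ is then a conical end.
\end{remark}

\begin{remark}
In dimension three, the linear estimate is enough by itself, because $1/\sqrt3>1/2=\beta$. Under the assumptions of Proposition~\ref{prop:linear}, every surface $\Sigma\subset\Omega$, closed or not, therefore satisfies
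\[
\left(\int_{\partial\Omega}\abs H+\VV(\Sigma)\right)^2>16\pi\AVR\bigl(\abs{\partial\Omega^*}+\abs\Sigma\bigr).
\]
\end{remark}

\subsection{Minimal walls}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
Since $E$ is outward minimizing with convex boundary, \eqref{eq:hull} gives $\int_{\partial E}H\ge\MM(\abs{\partial E})>0$. Put $\mu:=2\abs\Sigma/\abs{\partial E}$. By \eqref{eq:ric2},
\[
\int_{\partial E}H+\pi\abs{\partial\Sigma}\ge\left(1+\frac\pi4\mu\right)\int_{\partial E}H\ge\left(1+\frac\pi4\mu\right)\MM(\abs{\partial E}).
\]
For $n\le5$ we have $\beta\le3/4<\pi/4$. Hence $1+\frac\pi4\mu>1+\beta\mu\ge(1+\mu)^\beta$, and the theorem follows.
\end{proof}

\begin{remark}\label{rmk:pockets}
For a general domain, $\abs{\partial\Omega}-\abs{\partial\Omega^*}$ is the difference between the areas of $\partial\Omega\smallsetminus\partial\Omega^*$ and of the minimal hypersurface $\partial\Omega^*\smallsetminus\partial\Omega$. The two pieces are tangent along their common boundary. The Euclidean position vector has the same tangential divergence on both, so the boundary terms cancel, and this is what the proofs in $\R^3$ use. Theorem~\ref{thm:sec} applies to a single hypersurface and retains its boundary term. We do not know a version of it for such differences.
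\end{remark}

\begin{thebibliography}{DHMT16}

\bibitem[AFM22]{AFM} V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022).

\bibitem[BFM24]{BFM} L.~Benatti, M.~Fogagnolo and L.~Mazzieri, \emph{Minkowski inequality on complete Riemannian manifolds with nonnegative Ricci curvature}, Anal. PDE 17 (2024).

\bibitem[BPP24]{BPP} L.~Benatti, A.~Pluda and M.~Pozzetta, \emph{Fine properties of nonlinear potentials and a unified perspective on monotonicity formulas}, arXiv preprint (2024).

\bibitem[Bon29]{Bon} T.~Bonnesen, \emph{Les probl\`emes des isop\'erim\`etres et des is\'epiphanes}, Gauthier-Villars, Paris, 1929.

\bibitem[Bre23]{Bre} S.~Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 76 (2023).

\bibitem[Cab08]{Cab} X.~Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. 20 (2008).

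\bibitem[CW83]{CW} H.~I.~Choi and A.~N.~Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. 18 (1983).

\bibitem[DHMT16]{DHMT} J.~Dalphin, A.~Henrot, S.~Masnou and T.~Takahashi, \emph{On the minimization of total mean curvature}, J. Geom. Anal. 26 (2016).

\bibitem[Den26]{Den} Q.~Deng, \emph{An $L^2$ Michael--Simon inequality in manifolds with nonnegative Ricci curvature}, arXiv:2612.02235.

\bibitem[FM22]{FM22} M.~Fogagnolo and L.~Mazzieri, \emph{Minimising hulls, $p$-capacity and isoperimetric inequality on complete Riemannian manifolds}, J. Funct. Anal. 283 (2022).

\bibitem[FM26]{FM26} M.~Fogagnolo and L.~Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

\bibitem[FL14]{FL} A.~Fraser and M.~Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. 96 (2014).

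\bibitem[GL09]{GL} P.~Guan and J.~Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009).

\bibitem[HI01]{HI} G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001).

\bibitem[LL26]{LL} J.~Li and X.~Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem[LW26]{LW} Luo and Wei, \emph{Mean width and the Minkowski inequality for closed embedded surfaces}, arXiv:2612.11337.

\bibitem[Oss79]{Oss} R.~Osserman, \emph{Bonnesen-style isoperimetric inequalities}, Amer. Math. Monthly 86 (1979).

\bibitem[Rei77]{Rei77} R.~C.~Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977).

\bibitem[Rei80]{Rei80} R.~C.~Reilly, \emph{Geometric applications of the solvability of Neumann problems on a Riemannian manifold}, Arch. Ration. Mech. Anal. 75 (1980).

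\bibitem[Top26]{Top} P.~M.~Topping, \emph{Sharp diameter estimates via integral geometry}, arXiv:2610.34367.

\bibitem[Whi09]{Whi} B.~White, \emph{Which ambient spaces admit isoperimetric inequalities for submanifolds?}, J. Differential Geom. 83 (2009).

\end{thebibliography}

\end{document}
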